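\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\Pc}{\mathcal{P}_{\mathrm c}}
\newcommand{\Qc}{\mathcal{Q}_{\mathrm c}}
\newcommand{\Gc}{\Gamma_{\mathrm c}}
\newcommand{\Gm}{\Gamma_{\mathrm m}}
\newcommand{\Xs}{X_{\mathrm s}}
\newcommand{\Xm}{X_{\mathrm m}}

\title{Relaxation Height in the Blume--Capel Model:\\
a Short Proof for Two Metastable States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cirillo and Nardi proved that the two--dimensional Blume--Capel model with
zero chemical potential has exactly two metastable states, and they found its
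relaxation height and its critical configurations. We give a short proof of
these results and of the general criterion from which they were derived.
The proof needs neither the minimizers of the perimeter at fixed area nor a
description of the local minima of the energy. A single count of rows and
columns yields both the barrier and the gate. The non--constant configurations
are treated all at once, by choosing a nucleating sequence of minimal length.
\end{abstract}

\section{Introduction}
\label{s:int}

At low temperature, a reversible dynamics on a finite set spends most of its
time near local minima of the energy. Among the states which are not ground
states, those from which it is hardest to reach a lower energy are called
\emph{metastable}, and the barrier confining them is the \emph{relaxation
height}. This number fixes the exponential order of the time needed to reach
the ground states \cite{MNOS}. To compute it in a given model one needs the
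exact barrier of each candidate metastable state, and a strictly smaller
bound for every other state.

Cirillo and Nardi \cite{CN} turned this scheme into a criterion allowing for
several metastable states. They applied it to the Blume--Capel model, whose
spins take the values $-1,0,+1$ and whose metastability at positive chemical
potential had been studied in \cite{CO}. Their main result is that, at zero
chemical potential and small positive field, the metastable states are the
all--minus and the all--zero configurations, with the same explicit barrier.
Their lower bound rests on the theory of minimal polyominoes \cite{AC}.
Their upper bound distinguishes nine cases for the configurations containing
a minus, and analogous ones for the others. A further classification of
polyominoes identifies the gates.

Landim and Lemire \cite{LL} later obtained sharp asymptotics for this model;
see also \cite{CNS}. They use elementary isoperimetric estimates at fixed
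area, after removing the plus clusters and gluing the remaining components.
A general configuration is first driven to a local minimum, whose droplets are
then shrunk or grown according to their size. An analysis by cluster shapes is
also the method of the more recent work \cite{CJS} on zero boundary conditions.

The proof given here has three ingredients. First, the energy is the sum of the
Ising energies of two level sets and of a non--negative term, so that we can
work with subsets of the torus. Second, we follow the number of rows and
columns that a set meets, rather than its area. When one of these numbers
increases, the new site is alone in its line. This gives the barrier, and the
equality case gives the gate. Third, we superimpose a \emph{shortest}
nucleating sequence on an arbitrary non--constant configuration. If this did
not lower the energy at a cost below the barrier, a proper subsequence would
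already be nucleating.

Several of these tools come from the Ising model. The growth through squares
and quasi--squares and the notion of subcritical rectangle go back to Neves
and Schonmann \cite{NS}, and circumscribed rectangles are used to locate the
saddles in \cite{KO}. Bounding the perimeter by projections is standard
\cite{AC,LL}. The closest precedent for the third ingredient is the argument of
Bovier and den Hollander \cite[Chapter~17]{BH}, see also \cite[Section~5]{J},
which takes the union of a configuration with a reference path and applies
submodularity. There the reference path has to minimize the energy at each
volume. We replace that isoperimetric input by minimality of the length.
Montanari and Saberi \cite{MS} combined submodularity with a shortest optimal
path for a different purpose, namely to prove that such a path can be taken
monotone.

Section~\ref{s:gen} states the general criterion and Section~\ref{s:bc} the
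results on the Blume--Capel model. The proofs are in Sections~\ref{s:pgen}
and~\ref{s:pbc}, which are independent of each other. Outside results are used
only to pass from the energy landscape to hitting times, in
Corollary~\ref{t:times}.

\section{Maximal stability level}
\label{s:gen}

We recall the setting of \cite{CN} and state the general result.

\subsection{Definitions}

A \emph{reversible energy landscape} consists of a finite connected graph with
vertex set $X$, an energy $H:X\to\mathbb R$, and costs $\Delta(x,y)\ge0$,
defined for adjacent $x$ and $y$, such that $H(x)+\Delta(x,y)$ is symmetric in
$x$ and $y$. The \emph{height} of a path $(\omega_1,\dots,\omega_n)$ is
$\max_{i<n}[H(\omega_i)+\Delta(\omega_i,\omega_{i+1})]$. We write $\Phi(x,y)$
and $\Phi(x,Y)$ for the least height of a path from $x$ to the state $y$ and
to the set $Y$, respectively.

Let $\Xs$ be the set of global minima of $H$, and suppose $\Xs\ne X$.
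For $x\notin\Xs$ put
\[
V_x:=\Phi(x,\{y:H(y)<H(x)\})-H(x),
\qquad
W_x:=\Phi(x,\Xs)-H(x).
\]
The number $V_x$ is the \emph{stability level} of $x$, and clearly
$V_x\le W_x$. The \emph{maximal stability level}, or relaxation height, and the
set of \emph{metastable states} are
\[
\Gm:=\max_{x\notin\Xs}V_x,
\qquad
\Xm:=\{x\notin\Xs:V_x=\Gm\}.
\]

\subsection{Results}

The following statement contains the three theorems of
\cite[Section~2.3]{CN}.

\begin{theorem}
\label{t:gen}
In any reversible energy landscape with $\Xs\ne X$:
\begin{enumerate}
\item\label{i:gen1}
the maximum of $W$ is $\Gm$, and it is attained exactly on $\Xm$;
\item\label{i:gen2}
if a non--empty set $A\subset X\setminus\Xs$ and a number $a$ satisfy $W_x=a$
for $x\in A$ and $V_x<a$ for $x\notin A\cup\Xs$, then $\Gm=a$ and $\Xm=A$.
\end{enumerate}
\end{theorem}

\section{Metastable behavior of the Blume--Capel model}
\label{s:bc}

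After defining the model, we state three lemmas on its energy landscape and
then the theorems which follow from them.

\subsection{The model}

Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$, and call \emph{bond} an unordered pair
of nearest neighbors. On $X=\{-1,0,+1\}^\Lambda$ consider the energy
\[
H(\sigma)=\sum_{\text{bonds }\{i,j\}}(\sigma(i)-\sigma(j))^2
          -h\sum_{i\in\Lambda}\sigma(i).
\]
Two configurations are adjacent when they differ at exactly one site, and
$\Delta(\sigma,\eta)=\max\{H(\eta)-H(\sigma),0\}$. Thus the height of a path is
the largest energy along it. The Metropolis chain at inverse temperature
$\beta$ jumps from $\sigma$ to each adjacent $\eta$ with probability
$e^{-\beta\Delta(\sigma,\eta)}/(2|\Lambda|)$, and otherwise stays at $\sigma$.
The \emph{critical length} is $\ell:=\lfloor 2/h\rfloor+1$.

\begin{condition}
\label{t:cond}
We have $0<h<2$, $2/h\notin\mathbb Z$, and $L\ge\ell+3$.
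\end{condition}

In particular $\ell\ge2$ and
\begin{equation}
\label{e:ell}
\ell-1<2/h<\ell.
\end{equation}
The hypotheses of \cite{CN} are $0<h<1$, $2/h\notin\mathbb Z$ (misprinted there
with an integer part), and $L\ge7/h^2$. They imply Condition~\ref{t:cond},
since $7/h^2>2/h+4>\ell+3$. Our bound on $L$ is the one assumed in \cite{LL}.

We denote by $\bd$, $\bz$, $\bu$ the constant configurations with spins $-1$,
$0$, $+1$. Then $H(\bd)>H(\bz)>H(\bu)$ and $\Xs=\{\bu\}$.

\subsection{Metastable states}

A \emph{critical droplet} is an $(\ell-1)\times\ell$ rectangle of sites, in
either orientation, with one more site attached to one of its longer sides.
Let $\Pc$ be the set of configurations equal to $0$ on a critical droplet and
to $-1$ elsewhere. Let $\Qc$ be the set of those equal to $+1$ on a critical
droplet and to $0$ elsewhere. Their energies are $H(\bd)+\Gc$ and $H(\bz)+\Gc$
respectively, where
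\[
\Gc:=4\ell-h[\ell(\ell-1)+1].
\]
Condition~\ref{t:cond} is assumed in all the statements below.

\begin{lemma}
\label{t:upper}
For each $\eta\in\Pc$ there is a path from $\bd$ to $\bu$ through $\eta$ on
which all other configurations have energy less than $H(\bd)+\Gc$.
The same holds with $\bz,\Qc$ in place of $\bd,\Pc$.
\end{lemma}

\begin{lemma}
\label{t:lower}
Every path from $\bd$ to a configuration of lower energy visits $\Pc$ or has
height greater than $H(\bd)+\Gc$.
The same holds with $\bz,\Qc$ in place of $\bd,\Pc$.
\end{lemma}

\begin{lemma}
\label{t:other}
Every non--constant configuration $\sigma$ satisfies $V_\sigma<\Gc$.
\end{lemma}

These lemmas give the main theorem of \cite{CN}.

\begin{theorem}
\label{t:main}
The set of metastable states is $\Xm=\{\bd,\bz\}$, and
\[
\Gm=\Phi(\bd,\bu)-H(\bd)=\Phi(\bz,\bu)-H(\bz)=\Gc.
\]
\end{theorem}

\subsection{Escape mechanism}

A \emph{gate} for a pair $(\sigma,\eta)$ is a set of configurations of energy
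$\Phi(\sigma,\eta)$ which meets every path from $\sigma$ to $\eta$ of height
$\Phi(\sigma,\eta)$. It is \emph{minimal} if it contains no other gate.
No additional lemma is needed to find the gates.

\begin{theorem}
\label{t:gate}
The only minimal gate for $(\bd,\bu)$ is $\Pc$, and the only minimal gate for
$(\bz,\bu)$ is $\Qc$.
\end{theorem}

Write $\mathbb P_\sigma$ and $\mathbb E_\sigma$ for the law and the expectation
of the chain started at $\sigma$, and $\tau_Y$ for the hitting time of $Y$.

\begin{corollary}
\label{t:times}
Let $(\sigma,Y)$ be $(\bd,\Pc)$ or $(\bz,\Qc)$, and let $\varepsilon>0$.
As $\beta\to\infty$,
\[
\mathbb P_\sigma\big(e^{\beta(\Gc-\varepsilon)}<\tau_\bu
   <e^{\beta(\Gc+\varepsilon)}\big)\to1,
\qquad
\frac1\beta\log\mathbb E_\sigma[\tau_\bu]\to\Gc,
\qquad
\mathbb P_\sigma(\tau_Y<\tau_\bu)\to1.
\]
\end{corollary}

\subsection{Remark on the stability estimate}

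The longer analyses in \cite{CN,LL} also show that a non--constant
configuration has stability level at most $2-h$. Lemma~\ref{t:other} does not
give this finer bound, which none of the theorems requires. On the other hand,
its proof never looks at the shape of a cluster. Given one nucleating sequence,
it applies to any finite connected graph of degree larger than $h$ whose
symmetries act transitively on oriented bonds.

\section{Proof of the general result}
\label{s:pgen}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
Item~\ref{i:gen1}: let $x$ maximize $W$, and suppose that $V_x<W_x$. Then some
$y$ satisfies $H(y)<H(x)$ and $\Phi(x,y)<\Phi(x,\Xs)$; in particular
$y\notin\Xs$. Concatenating paths gives
$\Phi(x,\Xs)\le\max\{\Phi(x,y),\Phi(y,\Xs)\}$. Hence
$\Phi(y,\Xs)\ge\Phi(x,\Xs)$ and $W_y>W_x$, a contradiction. So $V=W$ at every
maximizer of $W$. Since $V\le W$ everywhere, the two functions have the same
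maximum and the same maximizers.

Item~\ref{i:gen2}: by item~\ref{i:gen1} we have $\Gm\ge a$, so the hypothesis
on $V$ gives $\Xm\subset A$. Thus the maximum of $W$ is $a$, and it is attained
on all of $A$. Item~\ref{i:gen1} now gives $\Gm=a$ and $A\subset\Xm$.
\end{proof}

\section{Proof of the results on the Blume--Capel model}
\label{s:pbc}

For $S\subset\Lambda$, let $\partial S$ be the set of bonds with exactly one
endpoint in $S$, and put
\[
E(S):=|\partial S|-h|S|.
\]
Checking one bond at a time gives the familiar submodular inequality
\begin{equation}
\label{e:sub}
E(S\cup D)-E(S)\le E(D)-E(S\cap D).
\end{equation}
A configuration $\sigma$ is determined by its level sets
$A_\sigma:=\{i:\sigma(i)\ge0\}$ and
$B_\sigma:=\{i:\sigma(i)=1\}\subset A_\sigma$. A bond whose spins differ by
$k\in\{0,1,2\}$ lies in exactly $k$ of the sets $\partial A_\sigma$,
$\partial B_\sigma$. Therefore
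\begin{equation}
\label{e:level}
H(\sigma)=H(\bd)+E(A_\sigma)+E(B_\sigma)+2N(\sigma),
\end{equation}
where $N(\sigma)\ge0$ is the number of bonds joining a plus to a minus.

\subsection{Two results on subsets of the torus}

\begin{lemma}
\label{t:grow}
For each critical droplet $C$ there is an enumeration of $\Lambda$ which has
$C$ as an initial segment and all of whose other initial segments $D$ satisfy
$E(D)<\Gc=E(C)$.
\end{lemma}

\begin{proof}
Start from one site and enlarge the current rectangle alternately by a row and
by a column, until $\Lambda$ is filled. Fill each new line so that every site
after the first is adjacent to an earlier site of that line. Adding a site with
$m$ neighbors in the current set changes $E$ by $4-2m-h$. So the first site of
a line changes $E$ by at most $2-h$, and each later one by at most $-h$. These
bounds are equalities as long as the enlarged rectangle has both sides shorter
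than $L$.

Until the $(\ell-1)\times\ell$ rectangle $R$ is formed, the lines have length
$b\le\ell-1$, and each changes $E$ by $2-hb>0$. Afterwards they have length
$b\ge\ell$, and each changes $E$ by at most $2-hb<0$. Thus $R$ is the unique
maximizer of $E$ among these rectangles. Hence every initial segment has
$E\le E(R)+2-h=\Gc$, with equality only for $R$ together with the first site of
the next line. That line runs along a longer side of $R$. We are free to choose
the position and orientation of $R$, the side, and the first site, so we can
obtain any given $C$.
\end{proof}

Let $r(S)$ and $s(S)$ be the numbers of rows and of columns of $\Lambda$ which
meet $S$; these lines need not be consecutive. Call $S$ \emph{small} if
\[
\min\{r(S),s(S)\}\le\ell-1
\qquad\text{and}\qquad
\max\{r(S),s(S)\}\le\ell+1.
\]
Every subset of a small set is small.

\begin{lemma}
\label{t:count}
Let $S\ne\emptyset$, and suppose that $S\setminus\{i\}$ is small for some site
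$i$. Then $E(S)>0$. If $S$ itself is not small, then $E(S)\ge\Gc$, with
equality only if $S$ is a critical droplet.
\end{lemma}

\begin{proof}
Write $r=r(S)$ and $s=s(S)$. Since $r,s\le\ell+2<L$, the set $S$ contains no
entire row or column. So each line meeting $S$ contains at least two bonds of
$\partial S$, and exactly two only if it meets $S$ in an interval. Hence
\begin{equation}
\label{e:per}
|\partial S|\ge2(r+s).
\end{equation}
Consider the symmetric function
\[
f(a,b):=2(a+b)-hab=\frac4h+h\Big(\frac2h-a\Big)\Big(b-\frac2h\Big).
\]
By \eqref{e:ell} we have $\Gc=f(\ell-1,\ell)+2-h>0$. If $S$ is small, say with
$r\le\ell-1$, then $E(S)\ge f(r,s)=2r+s(2-hr)>0$.

Suppose that $S$ is not small. Adding $i$ then pushes the minimum or the
maximum in the definition over its bound. Up to exchanging rows and columns,
$i$ is therefore the only site of $S$ in its row, and
\[
\text{either}\quad r-1=\ell-1,\ \ s\ge\ell,
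\qquad\text{or}\quad r-1=\ell+1,\ \ s\le\ell-1.
\]
In both cases $|S|\le(r-1)s+1$, and the integers $r-1$ and $s$ lie on opposite
sides of $2/h$. By \eqref{e:per} and the second expression for $f$,
\[
E(S)\ge f(r-1,s)+2-h\ge f(\ell-1,\ell)+2-h=\Gc.
\]

Equality in the second inequality forces $r=s=\ell$. Equality in the first then
says that $S\setminus\{i\}$ is the full product of $\ell-1$ rows and $\ell$
columns, and that each line meeting $S$ does so in an interval. A row avoiding
$i$ shows that the $\ell$ columns are consecutive. A column avoiding $i$ shows
the same for the $\ell-1$ rows. The column of $i$ shows that the row of $i$ is
adjacent to them. So $S$ is a critical droplet.
\end{proof}

\subsection{Metastable states}

\begin{proof}[Proof of Lemma~\ref{t:upper}]
Starting from $\bz$, raise the spins to $+1$ in the order given by
Lemma~\ref{t:grow}. The energies along this path are $H(\bz)+E(D)$, with $D$ an
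initial segment, which proves the claim for $\bz$. Starting from $\bd$, raise
the spins to $0$ in the same order, with energies $H(\bd)+E(D)$. Then follow
the previous path, whose height is $H(\bz)+\Gc<H(\bd)+\Gc$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{t:lower}]
By \eqref{e:level},
\[
H(\sigma)-H(\bd)\ge E(A_\sigma)+E(B_\sigma).
\]
If $A_\sigma$ is small then so is $B_\sigma$, and the right--hand side is
non--negative by Lemma~\ref{t:count}. So a path from $\bd$ to a lower energy
contains a first configuration $\sigma$ for which $A_\sigma$ is not small. Let
$i$ be the site just changed. Then $A_\sigma\setminus\{i\}$ and its subset
$B_\sigma\setminus\{i\}$ are small. By Lemma~\ref{t:count},
$H(\sigma)-H(\bd)\ge\Gc$, and equality requires that $A_\sigma$ be a critical
droplet and $B_\sigma$ be empty. This means that $\sigma\in\Pc$.

For paths from $\bz$, we use $H(\bz)=H(\bd)-h|\Lambda|$ in \eqref{e:level} to get
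\[
H(\sigma)-H(\bz)\ge h|\Lambda\setminus A_\sigma|+E(B_\sigma).
\]
This is non--negative while $B_\sigma$ is small. At the first configuration for
which $B_\sigma$ is not small it is at least $\Gc$, and equality requires that
$B_\sigma$ be a critical droplet and $A_\sigma=\Lambda$. This means that
$\sigma\in\Qc$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{t:other}]
Call a sequence of $n\ge1$ distinct sites $i_1,\dots,i_n$ \emph{nucleating} if
the sets $D_j:=\{i_1,\dots,i_j\}$ satisfy
\[
E(D_j)\le\Gc\quad\text{for all }j,
\qquad\text{and}\qquad E(D_n)\le0.
\]
Such sequences exist by Lemma~\ref{t:grow}, since $E(\Lambda)<0$. Fix a
shortest one. A single site has $E=4-h>0$, so $n\ge2$. Moreover $i_1$ has a
neighbor in $D_n$: otherwise deleting $i_1$ would lower each $E(D_j)$ by $4-h$
and leave a shorter nucleating sequence.

Let $S$ be the set of sites where $\sigma$ exceeds its minimum value. Since
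$\sigma$ is not constant, some bond joins $S$ to its complement. After
translating and rotating the sequence, we may thus assume that $i_1\in S$ and
$D_n\not\subset S$. The sets $C_j:=S\cap D_j$ are then non--empty and have
fewer than $n$ elements. It follows that, for every $k\in\{1,\dots,n\}$,
\begin{equation}
\label{e:short}
E(C_j)\le E(D_j)\ \text{ for all }j\le k
\qquad\Longrightarrow\qquad E(C_k)>0.
\end{equation}
Indeed, otherwise the sites of $C_k$, in their original order, would form a
shorter nucleating sequence. Since $E(D_n)\le0$, the hypothesis of
\eqref{e:short} fails for $k=n$. Let $k$ be the first index with
$E(C_k)>E(D_k)$. By \eqref{e:short}, $E(C_j)>0$ for $1\le j<k$.

Let $\sigma_j$ be obtained from $\sigma$ by adding $1$ to the spins in
$D_j\setminus S$. This replaces one level set, equal to $S$, by $S\cup D_j$ and
leaves the other unchanged. It creates no plus--minus bond, because either
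minuses become zeros or there are no minuses at all. By \eqref{e:level} and
\eqref{e:sub},
\[
H(\sigma_j)-H(\sigma)\le E(S\cup D_j)-E(S)\le E(D_j)-E(C_j).
\]
The right--hand side is less than $\Gc$ for $j<k$ and negative for $j=k$. Once
repetitions are deleted, $\sigma=\sigma_1,\dots,\sigma_k$ is therefore a path
to a lower energy, of height less than $H(\sigma)+\Gc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $\sigma\in\{\bd,\bz\}$, Lemmas~\ref{t:lower} and~\ref{t:upper} give
$\Gc\le V_\sigma\le W_\sigma\le\Gc$. By Lemma~\ref{t:other}, every other
$\sigma\ne\bu$ has $V_\sigma<\Gc$.
\end{proof}

\subsection{Escape mechanism}

\begin{proof}[Proof of Theorem~\ref{t:gate}]
By Theorem~\ref{t:main} and Lemma~\ref{t:lower}, $\Pc$ is a gate for
$(\bd,\bu)$. Any gate must meet the path that Lemma~\ref{t:upper} associates
with $\eta\in\Pc$, and can do so only at $\eta$. So every gate contains $\Pc$.
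The same two lemmas give the statement for $\Qc$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{t:times}]
As in \cite{CN}, we use the following facts on irreducible Metropolis chains on
a finite set \cite[Theorems~4.1, 4.9 and~5.4]{MNOS}. If $x\in\Xm$, then, as
$\beta\to\infty$, $\beta^{-1}\log\tau_{\Xs}\to\Gm$ in
$\mathbb P_x$--probability and $\beta^{-1}\log\mathbb E_x[\tau_{\Xs}]\to\Gm$.
If $Y$ is a gate for $(x,y)$, then $\mathbb P_x(\tau_Y>\tau_y)\to0$. The
corollary follows by inserting Theorems~\ref{t:main} and~\ref{t:gate}.
\end{proof}

\end{document}
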